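# Solving Zero-Sum One-Sided Partially Observable Stochastic Games at the Optimal Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

In a one-sided partially observable stochastic game, one player sees the state and the other receives only signals about it. The discounted zero-sum case can be solved by heuristic search value iteration (HSVI). For $n$ states, discount factor $\gamma$ and relative error $\varepsilon$, the known termination proof allows on the order of $N^{n-1}$ trials, where $N=1/((1-\gamma)\varepsilon)$. We halve this exponent and show that the new one is optimal. We (1) give a variant of HSVI that makes at most $110(1-\gamma)^{-1}(188N)^{(n-1)/2}$ point-based updates, (2) turn its output into an $\varepsilon$-Nash equilibrium of finite-state controllers with at most $15(188N)^{(n-1)/2}$ nodes each, (3) prove that both bounds are tight in $\varepsilon$ and $\gamma$ jointly, up to factors depending only on $n$, and (4) show that the exponent is approached even by games that stay fixed as $\varepsilon\to0$. The lower bounds already hold for POMDPs.

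## 1. Introduction

A defender who protects a network or patrols a building rarely knows where the attacker is, or how much the attacker knows. A cautious model assumes that the attacker knows everything. This leads to *one-sided partially observable stochastic games* (OS-POSGs), which contain partially observable Markov decision processes (POMDPs) as the case of a passive opponent.

Horák, Bošanský, Kovařík and Kiekintveld [10] proved that HSVI approximates the value of any discounted zero-sum OS-POSG to any precision. They also showed how to play an $\varepsilon$-Nash equilibrium by solving linear programs online (Theorems 3 and 4 of [10]). Their termination proof shows that trials of equal depth end in beliefs about $1/N$ apart. The resulting bound is the packing number of the belief simplex, of order $N^{n-1}$, times the maximal depth. This count uses only the Lipschitz continuity of the value function.

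Our main contribution is to use convexity as well, and thereby to determine the worst-case cost of point-based solution.

| | Analysis of [10] | This paper | Lower bound |
|---|---|---|---|
| Point-based updates | order $N^{n-1}$, times depth factors | $\frac{110}{1-\gamma}(188N)^{(n-1)/2}$ | $\Omega_n\big(\frac1{1-\gamma}N^{(n-1)/2}\big)$ |
| Memory states in an $\varepsilon$-equilibrium | no finite bound | $15(188N)^{(n-1)/2}$ per player | $\Omega_n(N^{(n-1)/2})$ for player 1 |

The upper bounds do not depend on the numbers of actions and observations. We count updates and linear programs in exact arithmetic. The lower bounds are unconditional, but they concern point-based methods and controllers, not arbitrary algorithms.

After discussing related work (Section 2), we define the model (Section 3) and recall its value function (Section 4). We then bound the length of monotone sequences of value functions (Section 5). This gives the rate of our algorithm and a better rate for the unmodified algorithm of [10] (Section 6). We next construct the controllers (Section 7) and prove the lower bounds (Section 8). Proofs of the technical statements are in Appendix A.

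## 2. Related Work

HSVI was introduced for POMDPs by Smith and Simmons [18]. Their bound, like other bounds based on the tree of histories, is exponential in the effective horizon, with a base depending on the numbers of actions and observations. It is incomparable with ours. Hsu, Lee and Rong [11] bound the cost of POMDP planning by the covering number of the reachable beliefs, whose worst-case exponent is again $n-1$. Related methods handle public observations [9], general zero-sum POSGs [5, 7] and constrained OS-POSGs [14]. We know of no earlier bound with exponent $(n-1)/2$, even for POMDPs.

A similar gap appears in dual dynamic programming. For $d$-dimensional convex problems, Zhang and Sun [19] obtain exponent $d$ from above and $d/2-1$ from below. Dimension-free guarantees are known for certain convex programs with linear coupling constraints [3], which is a different model.

The halved exponent is classical for approximating a *given* convex body [4, 6], and such estimates have been used for max-plus methods in control [8]. Kamenev [13] showed that adaptive schemes attain it; see [1] for a recent account. Our Lemma 5.1 is a functional version of the volume arguments of that theory, and our exploration rule is related to its deepest cuts. In our setting the target function is unknown, and each update is computed from the current, inexact bounds.

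Controllers that randomize over $\alpha$-vectors appear in [16]. Kamble, Loiseau and Walrand [12] obtain such automata for repeated games with vector losses by quantization. Our controller for player 2 uses the splitting of Aumann and Maschler [2]. Kutay, Eryilmaz and Shroff [15] give instance-wise memory lower bounds for POMDPs through Fano's inequality, and allow time-dependent controllers, which we do not. Our main lower bound instead borrows the sliding-paraboloid method from elliptic equations, as used by Savin [17].

## 3. Game Model: One-Sided POSGs

**Definition 3.1 (OS-POSG).** An OS-POSG consists of finite sets $S,A_1,A_2,O$, transition probabilities $T(o,s'\mid s,a_1,a_2)$, rewards $R(s,a_1,a_2)$, a discount factor $\gamma\in(0,1)$ and an initial belief $b^{\rm init}\in\Delta(S)$.

The players move simultaneously. Player 1 sees only the past pairs $(a_1,o)$ and maximizes the expected discounted reward. Player 2 sees the whole past and the current state, and minimizes it.

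After an affine change of rewards, we assume $0\le R\le1-\gamma$, so payoffs lie in $[0,1]$. Throughout,
$$n=|S|\ge2,\qquad d=n-1,\qquad 0<\varepsilon\le1,\qquad N=\frac1{(1-\gamma)\varepsilon}.$$
Constants hidden in $O_n$ and $\Omega_n$ depend only on $n$.

**Definition 3.2 (Controller).** A *controller* has finitely many nodes and time-independent, privately randomized rules for its initial node, its action and its next node.

- For player 1, the action depends on the node. The next node depends on the node and $(a_1,o)$.
- For player 2, the initial node and the action may also depend on the current state, and the next node may also depend on the next state.

A strategy is *$\varepsilon$-optimal* if it guarantees the value of the game up to $\varepsilon$ against all strategies of the opponent.

## 4. The Value Function and Its Bounds

We identify a vector $\alpha\in\mathbb R^S$, called an *$\alpha$-vector*, with the linear function $\alpha(b)=\alpha\cdot b$ on $\Delta(S)$. We write $\operatorname{osc}\alpha=\max_s\alpha(s)-\min_s\alpha(s)$.

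Stage strategies are $\pi_1\in\Delta(A_1)$ and $\pi_2:S\to\Delta(A_2)$. Let $\tau(b,a_1,\pi_2,o)$ be the Bayesian update of $b$. The *stage game* for a function $V$ at $b$ has payoff
$$u^{V,b}(\pi_1,\pi_2)=\mathbb E_{b,\pi_1,\pi_2}[R]+\gamma\sum_{a_1,o}\mathbb P_{b,\pi_1,\pi_2}[a_1,o]\,V(\tau(b,a_1,\pi_2,o)).$$
For a family $\bar\alpha=(\alpha_{a_1,o})$ of $\alpha$-vectors, the *value composition* is the $\alpha$-vector
$$\mathsf{valcomp}(\pi_1,\bar\alpha)(s)=\min_{a_2}\sum_{a_1}\pi_1(a_1)\Big[R(s,a_1,a_2)+\gamma\sum_{o,s'}T(o,s'\mid s,a_1,a_2)\,\alpha_{a_1,o}(s')\Big].$$
A finite set $\Gamma$ of $\alpha$-vectors and a finite set $\Upsilon$ of points $(b_i,y_i)$ represent the functions
$$\underline V_\Gamma(b)=\max_{\alpha\in\Gamma}\alpha(b),\qquad \overline V_\Upsilon(b)=\min_{\lambda\in\Delta(\Upsilon)}\Big[\sum_i\lambda_iy_i+\tfrac12\Big\|b-\sum_i\lambda_ib_i\Big\|_1\Big].\tag{1}$$

We use the following results of [10, Sections 5 and 7–9].

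**Proposition 4.1.** The game has a value $V^*(b)\in[0,1]$, which is convex and $\frac12$-Lipschitz in $\|\cdot\|_1$. For convex continuous $V$, the stage game has a saddle point, with value denoted $[HV](b)$. The operator $H$ is monotone, and $HV^*=V^*$. Moreover, $[H\underline V_\Gamma](b)$ is the maximum of $\mathsf{valcomp}(\pi_1,\bar\alpha)(b)$ over $\pi_1$ and $\bar\alpha\in\mathsf{Conv}(\Gamma)^{A_1\times O}$. For both functions in (1), the stage game can be solved by linear programming.

We start from $\Gamma=\{0\}$ and $\Upsilon=\{(\mathbb 1_s,1):s\in S\}$, and omit the subscripts for the current sets. A *point-based update* at $b$ adds a maximizing value composition to $\Gamma$ and the point $(b,[H\overline V](b))$ to $\Upsilon$. Updates only raise $\underline V$ and lower $\overline V$. By Proposition 4.1 they preserve
$$\Gamma\subseteq[0,1]^S,\qquad 0\le\underline V\le V^*\le\overline V\le1.$$

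If the coordinates of $v$ sum to zero, then $\frac12\|v\|_1=\max_{\beta\in[0,1]^S}\beta\cdot v$. The minimax theorem therefore gives the dual form
$$\overline V_\Upsilon(b)=\max_{\alpha\in\mathcal A_\Upsilon}\alpha(b),\qquad \mathcal A_\Upsilon=\{\alpha:\operatorname{osc}\alpha\le1,\ \alpha(b_i)\le y_i\text{ for all }i\}.\tag{2}$$

Write $\mathrm{gap}=\overline V-\underline V$. Let $\pi_1$ be optimal in the stage game for $\overline V$ at $b$, and let $\pi_2$ be optimal in the stage game for $\underline V$ at $b$. The *successors* of $b$ are the beliefs $\tau(b,a_1,\pi_2,o)$ that have positive probability under $(\pi_1,\pi_2)$. Since $[H\overline V](b)\le u^{\overline V,b}(\pi_1,\pi_2)$ and $[H\underline V](b)\ge u^{\underline V,b}(\pi_1,\pi_2)$, we have, as in [10],
$$[H\overline V](b)-[H\underline V](b)\le\gamma\max\{\mathrm{gap}(b'):b'\text{ a successor of }b\}.\tag{3}$$

## 5. Monotone Sequences of Value Functions

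The following lemma replaces the packing argument of [10].

**Lemma 5.1.** Let $0<\eta\le1$, and let $f_0\le\dots\le f_k$ be continuous functions on $\Delta(S)$ with $f_k-f_0\le\rho$. Suppose that for each $i\ge1$ there are a belief $b_i$ and an $\alpha$-vector $\alpha_i$ with
$$\operatorname{osc}\alpha_i\le1,\qquad\alpha_i\le f_i,\qquad\alpha_i(b_i)\ge f_{i-1}(b_i)+\eta.$$
Then $k\le\dfrac{2\rho}{\eta}\Big(\dfrac{47}{\eta}\Big)^{d/2}$.

The proof passes to smoothed conjugates. An improvement of $\eta$ at one belief changes the conjugate on a whole cube of side $2\sqrt\eta$. Applying the lemma to a greedy selection also lets us shrink both representations.

**Lemma 5.2.** Let $\Gamma,\Upsilon$ result from point-based updates, and let $0<\eta\le1$. One can compute $\Gamma'\subseteq\Gamma$ and $\Upsilon'\subseteq\Upsilon$, each of size at most $15(47/\eta)^{d/2}$, such that $\underline V_{\Gamma'}\ge\underline V_\Gamma-\eta$ and $\overline V_{\Upsilon'}\le\overline V_\Upsilon+\eta$.

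## 6. Heuristic Search Value Iteration at the Optimal Rate

### 6.1 The Algorithm

Lemma 5.1 is strongest when all progress takes place in a thin layer around $V^*$. Ordinary HSVI does not ensure this, because an update may cut off a vector of $\mathcal A_\Upsilon$ that lies far above $V^*$ at other beliefs. We therefore take the vector responsible for the current upper bound and move to the belief where it exceeds the lower bound the most. The size of this excess then replaces the depth-dependent thresholds of [10].

**Algorithm 1.** Put $\theta=(1+\gamma)/2$ and initialize $\Gamma,\Upsilon$ as in Section 4. While $\mathrm{gap}(b^{\rm init})>\varepsilon$, run a *trial* $\mathtt{Explore}(b^{\rm init})$. The procedure $\mathtt{Explore}(\hat b)$ is as follows.

1. Choose $\alpha\in\mathcal A_\Upsilon$ with $\alpha(\hat b)=\overline V(\hat b)$.
2. Choose $b\in\Delta(S)$ maximizing $\alpha(b)-\underline V(b)$, and call the maximum $e$.
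3. Solve the stage games for $\underline V$ and $\overline V$ at $b$.
4. If $[H\overline V](b)-[H\underline V](b)\le\theta e$, perform a point-based update at $b$ and end the trial.
5. Otherwise call $\mathtt{Explore}$ on a successor of $b$ with the largest gap.

Each call solves $O(|A_1||O|)$ linear programs, of size polynomial in the game and in $|\Gamma|+|\Upsilon|$. Each trial makes exactly one update.

**Theorem 1.** For every OS-POSG, Algorithm 1 terminates with $\overline V(b^{\rm init})-\underline V(b^{\rm init})\le\varepsilon$. It makes at most
$$\frac{110}{1-\gamma}(188N)^{(n-1)/2}$$
point-based updates and at most $900(1-\gamma)^{-2}(188N)^{(n-1)/2}$ calls to $\mathtt{Explore}$.

*Proof.* In every call, $\mathrm{gap}(\hat b)\le e\le1$. If a call reaches line 5, then by (3) the chosen successor has gap greater than $\theta e/\gamma$. So $e$ starts above $\varepsilon$ and grows by a factor of at least $\theta/\gamma>1$ per call. Hence every trial ends.

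From now on, $\alpha,b,e$ refer to the last call of a trial, and $\underline V,\overline V$ to the bounds before its update. The trial has *class* $j\ge0$ if $2^j\varepsilon<e\le2^{j+1}\varepsilon$. Fix a nonempty class $j$ and put
$$\rho=2^{j+1}\varepsilon,\qquad\eta=(1-\gamma)2^j\varepsilon/4\le1.$$
Write $l=[H\underline V](b)$ and $y=[H\overline V](b)$. Then
$$e=(\alpha(b)-y)+(y-l)+(l-\underline V(b)),\qquad y-l\le\theta e.$$
Since $(1-\theta)e\ge2\eta$, we have $l-\underline V(b)\ge\eta$ (a *lower* trial) or $\alpha(b)-y\ge\eta$ (an *upper* trial).

*Lower trials.* Let $f_0=V^*-\rho$. Let $f_i$ be the maximum of $V^*-\rho$ and the lower bound just after the $i$-th lower trial of class $j$. These functions increase and stay below $V^*$. The vector added in that trial is at most $f_i$ and has value $l$ at $b$. We have $l\ge\underline V(b)+\eta$, and also
$$l\ge y-\theta e\ge V^*(b)-\theta\rho\ge V^*(b)-\rho+\eta.$$
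Thus $l\ge f_{i-1}(b)+\eta$, and Lemma 5.1 applies.

*Upper trials.* Let $g_0=V^*+\rho$. Let $g_i$ be the minimum of $V^*+\rho$ and the upper bound just after the $i$-th upper trial of class $j$. These functions decrease and stay above $V^*$. In that trial $\alpha\le\overline V$ by (2), and line 2 gives $\alpha\le\underline V+e\le V^*+\rho$. Thus $\alpha\le g_{i-1}$, while $g_i(b)\le y\le\alpha(b)-\eta$. Lemma 5.1 applies to the reversed sequence.

Since $2\rho/\eta=16/(1-\gamma)$ and $47/\eta=188N2^{-j}$, class $j$ contains at most
$$\frac{32}{1-\gamma}(188N)^{d/2}\,2^{-jd/2}$$
trials. Summing with $\sum_j2^{-j/2}<3.42$ proves termination and the first bound.

Finally, $\ln(\theta/\gamma)\ge(1-\gamma)/2$. So a trial of class $j$ has at most $1+2(j+1)\ln2/(1-\gamma)\le2.4(j+1)/(1-\gamma)$ calls. The second bound follows from $\sum_j(j+1)2^{-j/2}<11.7$. ∎

Between trials, the proof uses only that the bounds are valid and improve monotonically. The bound on the number of trials therefore survives if ordinary HSVI trials are interleaved with ours.

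### 6.2 The Unmodified Algorithm

In our normalization, the algorithm of [10] has a parameter $0<D<(1-\gamma)\varepsilon$ and thresholds $\rho_0=\varepsilon$, $\rho_{t+1}=(\rho_t-D)/\gamma$. It visits a belief at depth $t$ only if the gap there exceeds $\rho_t$. It updates that belief, and stops descending if all successors then have gap at most $\rho_{t+1}$.

**Proposition 6.1.** The algorithm of [10] performs at most $(16/D)(188/D)^{d/2}$ trials. For $D=(1-\gamma)\varepsilon/2$, this is $O_n(N^{(n+1)/2})$.

This follows from Lemma 5.1 with $\rho=1$. It improves on the exponent $n-1$ for all $n\ge4$ with no change to the algorithm.

## 7. Using Value Functions to Play

The bounds can be compiled into controllers that solve no linear programs during play. Let $\Gamma,\Upsilon$ result from point-based updates, and let $\Gamma',\Upsilon'$ be given by Lemma 5.2.

### 7.1 Strategy of Player 1

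Each $\alpha\in\Gamma$ comes with $\pi_1^\alpha$ and $\bar\alpha\in\mathsf{Conv}(\Gamma)^{A_1\times O}$ such that $\alpha\le\mathsf{valcomp}(\pi_1^\alpha,\bar\alpha)$. For $\alpha=0$, take any $\pi_1^\alpha$ and zero continuations.

Every $\beta\in\mathsf{Conv}(\Gamma)$ satisfies $\beta\le\underline V_{\Gamma'}+\eta$. By the minimax theorem, there is a distribution $m_\beta$ on $\Gamma'$ with $\beta\le\sum_{\alpha'}m_\beta(\alpha')\alpha'+\eta$ in every coordinate.

The controller has node set $\Gamma'$. It draws its first node from $m_\beta$, where $\beta\in\Gamma$ is maximal at $b^{\rm init}$. In node $\alpha$ it plays $\pi_1^\alpha$, and after $(a_1,o)$ it draws the next node from $m_{\alpha_{a_1,o}}$.

**Proposition 7.1.** This controller guarantees at least $\underline V(b^{\rm init})-\eta/(1-\gamma)$.

### 7.2 Strategy of Player 2

Each $(b_j,y_j)\in\Upsilon$ comes with a stage strategy $\pi_2^j$ such that
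$$u^{\overline V,b_j}(a_1,\pi_2^j)\le y_j\quad\text{for all }a_1.\tag{4}$$
Any strategy works for the initial points. For the other points, (4) holds when the point is added, and it persists because $\overline V$ decreases.

Given a belief $b$, let $\lambda$ attain $\overline V_{\Upsilon'}(b)$ in (1), and put $b'=\sum_k\lambda_kb_k$. The *splitting rule for $b$* selects node $k$ in state $s$ with probability $p(k\mid s)=\lambda_kb_k(s)/b'(s)$. The choice is arbitrary if $b'(s)=0$.

The controller has node set $\Upsilon'$ and starts with the splitting rule for $b^{\rm init}$. In node $j$ it plays $\pi_2^j$. After $(a_1,o)$, it applies the splitting rule for $\tau(b_j,a_1,\pi_2^j,o)$ to the new state, or moves arbitrarily if that belief is undefined.

**Proposition 7.2.** This controller holds player 1 to at most $\overline V(b^{\rm init})+\eta/(1-\gamma)$.

Both propositions hold because pruning costs at most $\eta$ per stage. Together they give the equilibrium.

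**Theorem 2.** Every OS-POSG has an $\varepsilon$-Nash equilibrium of $\varepsilon$-optimal controllers with at most $15(188N)^{(n-1)/2}$ nodes each. They can be computed from the output of Algorithm 1 run with precision $\varepsilon/2$.

*Proof.* Take $\eta=(1-\gamma)\varepsilon/4$, so that $47/\eta=188N$. The guarantees of Propositions 7.1 and 7.2 differ by at most $\varepsilon/2+\varepsilon/4+\varepsilon/4=\varepsilon$. Both the value and the payoff of the profile lie between them. ∎

## 8. Lower Bounds

**Definition 8.1 (Backup sequence).** Vectors $\alpha_0,\dots,\alpha_M$ form a *backup sequence of length $M$* if:

- $\alpha_0$ is at most a value composition whose continuations all equal $\alpha_0$;
- each later $\alpha_i$ is at most a value composition with continuations in $\mathsf{Conv}\{\alpha_0,\dots,\alpha_{i-1}\}$.

Any method that starts from $0$, or from the value of the uniform strategy as in [10], and adds one vector per point-based update produces such a sequence. This holds however it selects beliefs or prunes vectors.

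**Theorem 3.** For every $n\ge2$ there is $\varepsilon_n>0$ such that the following holds for all $\gamma\in[\frac12,1)$ and $0<\varepsilon\le\varepsilon_n$. There is a game with $n$ states, $|A_2|=1$ and $|A_1|,|O|=O_n(\varepsilon^{-d/2})$ in which:

(a) every $\varepsilon$-optimal controller of player 1 has $\Omega_n(N^{(n-1)/2})$ nodes;

(b) every backup sequence with $\max_i\alpha_i(b^{\rm init})\ge V^*(b^{\rm init})-\varepsilon$ has length $\Omega_n\big((1-\gamma)^{-1}N^{(n-1)/2}\big)$.

### 8.1 A Forecasting Game

The state never changes. Player 1 receives weak signals about it and is rewarded for forecasting it. Below, $|\cdot|$ is the Euclidean norm, and $\varepsilon$ is small in terms of $n$ alone.

Let $b^\circ=b^{\rm init}$ be the uniform belief, and let $E=\{z\in\mathbb R^S:\sum_sz_s=0\}$. The simplex contains the ball of radius $1/n$ about $b^\circ$ in $b^\circ+E$.

*Signals.* Let $Z=-Z$ be a finite subset of the unit ball of $E$, and let $0<h\le\frac14$. In state $s$, signal $z\in Z$ has probability $(1+hz_s)/|Z|$. Under belief $b$, its probability is $(1+h\,b\cdot z)/|Z|\ge1/(2|Z|)$, and the posterior is
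$$b^z=b+\frac hnF_b(z),\qquad F_b(z)_s=\frac{n\,b_s(z_s-b\cdot z)}{1+h\,b\cdot z}.$$
Write $Pf(b)$ for the expectation of $f(b^z)$, and put $Q(b)=|b|^2$. Posteriors average to the prior. Hence $P$ fixes affine functions, and $PQ=Q+h^2G$, where $G(b)$ is the expectation of $|F_b(z)|^2/n^2$.

The map $F$ is smooth in $(b,z,h)$ on a compact set, with $F_{b^\circ}(z)=z$ and $F_b(0)=0$. So there are constants $B\ge1$ and $0<\nu\le1/(24n)$, depending only on $n$, with two properties:

- $G$, its gradient and its Hessian are bounded in norm by $B$ on $\Delta(S)$.
- If $|b-b^\circ|\le3\nu$, then $z\mapsto F_b(z)-z$ is $\frac1{100}$-Lipschitz on the unit ball. In particular, $|b^z-b^\circ|<1/(2n)$.

Set
$$\kappa=\frac1{16B},\qquad h^2=\frac{\kappa(1-\gamma)}{\gamma},\qquad\mu=\frac{6\varepsilon}{\nu^2}.$$
Let $Z$ consist of the points of a cubic lattice of spacing $\sqrt\mu$ in $E$ that lie in the unit ball. Then $|Z|$ is of order $\mu^{-d/2}$. For some $\beta=\beta(n)\in(0,1)$, every ball of radius $\frac14$ inside the unit ball contains at least $2\beta|Z|$ signals.

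*Rewards.* The function $r=Q-\kappa G$ is convex, has Hessian at most $3I$, and satisfies
$$Q=(1-\gamma)r+\gamma PQ.\tag{5}$$
The actions of player 1 are the tangent planes $\ell$ of $r$ at the points of a $\sqrt\varepsilon$-net of $\Delta(S)$. Action $\ell$ pays $(1-\gamma)\ell(s)$.

We have $r-\frac32\varepsilon\le\max_\ell\ell\le r$, and actions do not affect signals. So (5) gives $V^*\ge Q-\frac32\varepsilon$. All $\ell(s)$ lie in $[-3,1]$, so an affine map that divides errors by $4$ brings the rewards into $[0,1-\gamma]$. We work with the unscaled rewards and error $4\varepsilon$.

For a finite set $\Gamma$, put $w_\Gamma=Q-\underline V_\Gamma$. If $\underline V_\Gamma(b^\circ)\ge V^*(b^\circ)-4\varepsilon$, then
$$w_\Gamma(b^\circ)\le6\varepsilon=\mu\nu^2.\tag{6}$$
Say that $\alpha$ is *backed by* $\Gamma$ if $Q-\alpha\ge\gamma Pw_\Gamma$. By (5), this holds whenever $\alpha$ is at most a value composition with continuations in $\mathsf{Conv}(\Gamma)$. If every element of $\Gamma$ is backed by $\Gamma$, then $w_\Gamma\ge\gamma Pw_\Gamma$. Taking minima shows that $w_\Gamma\ge0$ in that case.

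### 8.2 Contact Pairs

Let $X$ be the ball of radius $\nu$ about $b^\circ$ in $b^\circ+E$. For $x\in X$, define
$$f_{\alpha,x}(b)=Q(b)-\alpha(b)+\mu|b-x|^2,\qquad\varphi_\alpha(x)=\min_{\Delta(S)}f_{\alpha,x},\qquad\varphi_\Gamma(x)=\min_{\alpha\in\Gamma}\varphi_\alpha(x).$$
Call $(\Gamma,x)$ a *contact pair* with *witness* $\alpha$ if $w_\Gamma\ge0$, $\alpha$ is backed by $\Gamma$, and $\varphi_\alpha(x)\le\min\{\varphi_\Gamma(x),4\mu\nu^2\}$.

**Lemma 8.2.** Let $K=34B/\beta$. Each contact pair $(\Gamma,x)$ with witness $\alpha$ can be assigned a set $\mathcal J\subseteq\Gamma$ such that:

1. $\varphi_\Gamma(x)\le\varphi_\alpha(x)+K\mu h^2$;
2. $|\mathcal J|=\Omega_n(\mu^{-d/2})$, and $0\le\varphi_{\alpha'}(x)-\varphi_\Gamma(x)\le K\mu h^2$ for all $\alpha'\in\mathcal J$;
3. if $(\Gamma,x)$ and $(\Gamma',x')$ are contact pairs with $\Gamma\subseteq\Gamma'$ and their assigned sets intersect, then $|x-x'|\le5nKh$.

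The idea is that near a contact point, $\underline V_\Gamma$ must follow a strictly convex quadratic to accuracy $\mu h^2$ over most of a ball of radius about $h$. This takes many linear pieces, and distant contacts cannot share them.

*Proof of Theorem 3.* Let $X_0\subseteq X$ be a maximal set with pairwise distances greater than $5nKh$. Balls of that radius around $X_0$ cover $X$, so $|X_0|=\Omega_n(h^{-d})$. Note that $h^2\le2\kappa(1-\gamma)$, and hence $(\mu h^2)^{-d/2}=\Omega_n(N^{d/2})$.

(a) Let $\Gamma$ be the set of expected payoff vectors of the controller's nodes. Each is a value composition with continuations in $\mathsf{Conv}(\Gamma)$, so each is backed by $\Gamma$, and $w_\Gamma\ge0$. By (6), $\varphi_\Gamma(x)\le2\mu\nu^2$ on $X$. Thus $(\Gamma,x)$ is a contact pair, witnessed by a vector attaining $\varphi_\Gamma(x)$. By Lemma 8.2, the sets assigned to the points of $X_0$ are disjoint, and $|\Gamma|=\Omega_n(h^{-d}\mu^{-d/2})$.

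(b) Put $\Gamma_i=\{\alpha_0,\dots,\alpha_i\}$. As before, $w_{\Gamma_i}\ge0$. Fix $x\in X_0$ and write $\varphi_i=\varphi_{\Gamma_i}(x)$. By (6), $\varphi_M\le2\mu\nu^2$.

We claim that $\varphi_0\ge4\mu\nu^2$. Since $\alpha_0$ is backed by $\{\alpha_0\}$ and $P\alpha_0=\alpha_0$, equation (5) gives $\alpha_0\le r$. So $Q-\alpha_0\ge\kappa G\ge0$. If $|b-b^\circ|\le3\nu$, then $|F_b(z)|\ge0.99|z|$, so $\kappa G(b)=\Omega_n(1)\ge4\mu\nu^2$. For every other $b$, we have $\mu|b-x|^2\ge4\mu\nu^2$. This proves the claim.

Call $i$ *active* if $\varphi_i<\min\{\varphi_{i-1},4\mu\nu^2\}$, and call $\varphi_{i-1}$ its *level*. For active $i$, the pair $(\Gamma_{i-1},x)$ is a contact pair with witness $\alpha_i$. By part 1 of the lemma, the levels followed by $\varphi_M$ descend from at least $4\mu\nu^2$ to at most $2\mu\nu^2$ in steps of at most $K\mu h^2$. A greedy selection therefore yields at least $\nu^2/(Kh^2)$ levels that are pairwise more than $K\mu h^2$ apart.

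The sets assigned to these levels are disjoint by part 2. Sets belonging to different points of $X_0$ are disjoint by part 3, because the $\Gamma_i$ are nested. Hence $M+1=\Omega_n(h^{-2}h^{-d}\mu^{-d/2})$. Since $M\ge1$, part (b) follows. ∎

### 8.3 Games That Do Not Depend on the Precision

The action and signal sets in Theorem 3 grow as $\varepsilon$ decreases. The exponent does not rely on this.

**Theorem 4.** For all $n\ge2$, $\gamma\in(0,1)$ and $\zeta>0$, there is a game with $n$ states and $|A_2|=1$ such that, for all sufficiently small $\varepsilon$, every $\varepsilon$-optimal controller of player 1 has at least $\varepsilon^{-(n-1)/2+\zeta}$ nodes.

*Proof.* Let $S=\{0,\dots,d\}$, and give a belief $b$ the coordinates $x_i=2d\,b(i)-1$ for $1\le i\le d$. Every $x\in[-1,1]^d$ corresponds to a belief. The game starts at $x=0$.

Fix an integer $p\ge2$ and put $q=2p+1$. In each stage, the observation $v$ is uniform on $\{-p,\dots,p\}^d$. The state is kept with probability $p/q$, and is otherwise redrawn from the belief $v/(p+1)$. The belief thus moves from $x$ to $(px+v)/q$.

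Action $a\in\{\pm1\}^d$ pays $\sum_ia_i(2d\,\mathbb 1[s=i]-1)$, which has expectation $a\cdot x$. Normalizing these rewards changes $\varepsilon$ only by a constant factor. If $X_t$ is the belief process started at $x$, then
$$V^*(x)=\sum_{t\ge0}\gamma^t\,\mathbb E\|X_t\|_1.$$

*Curvature.* Fix $k\ge1$, one coordinate, and a point $j/p^k\in[-1,1]$ with $j$ an integer. The digits $-p,\dots,p$ form a complete residue system modulo $q$, and $p$ is invertible modulo $q$. So some digit $v$ satisfies $q\mid j+vp^{k-1}$, and it sends $j/p^k$ into $p^{-(k-1)}\mathbb Z\cap(-1,1)$. Repeating this gives $k$ digits that send $j/p^k$ to $0$.

Consequently $V^*$ is a convex function plus $(\gamma p/q^2)^k\,|x_i-j/p^k|$. Suppose that $x,x'\in[-1,1]^d$ differ by at least $3p^{-k}$ in coordinate $i$. Choosing $j/p^k$ nearest to their midpoint in that coordinate gives
$$\tfrac12V^*(x)+\tfrac12V^*(x')-V^*\big(\tfrac{x+x'}2\big)\ge g:=(\gamma/q^2)^k.\tag{7}$$

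*Spread.* Starting from $0$, each coordinate of $q^kX_k$ has the form $\sum_{t=1}^kp^{k-t}q^{t-1}v_t$. This integer determines its digits by successive reduction modulo $q$. The coordinates of $X_k$ are therefore independent, and each is uniform on $q^k$ distinct multiples of $q^{-k}$. A box of side $3p^{-k}$ has probability at most $(4p^{-k})^d$.

*Counting.* Let $\Gamma$ be the set of payoff vectors of an $\varepsilon$-optimal controller, and put $w=V^*-\underline V_\Gamma\ge0$. Since $\underline V_\Gamma\le H\underline V_\Gamma$ and actions do not affect beliefs, $w(x)\ge\gamma\,\mathbb E\,w(X_1)$. Hence $\varepsilon\ge w(0)\ge\gamma^k\,\mathbb E\,w(X_k)$.

Take the largest $k$ with $\varepsilon\le\frac14(\gamma/q)^{2k}$. Then $w(X_k)\le g/2$ with probability at least $\frac12$. Each $\alpha\in\Gamma$ is at most $V^*$, so by (7) the points of the cube where $V^*-\alpha\le g/2$ lie in a box of side $3p^{-k}$. Thus $|\Gamma|\ge\frac12(p^k/4)^d$.

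This is at least a constant times $\varepsilon^{-(d/2)\ln p/\ln(q/\gamma)}$. The exponent tends to $-d/2$ as $p\to\infty$, so a large fixed $p$ suffices. ∎

## 9. Conclusions

For a fixed number of states, $\gamma\ge\frac12$ and small $\varepsilon$, the worst-case number of point-based updates needed to solve an OS-POSG is of order $(1-\gamma)^{-1}N^{(n-1)/2}$. The worst-case size of an $\varepsilon$-equilibrium in controllers is of order $N^{(n-1)/2}$. POMDPs already attain both orders, so an informed adversary costs only a factor depending on $n$ in either measure.

Several questions remain. Our memory lower bound concerns player 1, and player 2 may be able to use smaller controllers by hiding information in the nodes. The number of calls to $\mathtt{Explore}$ exceeds the lower bound on updates by a factor of order $1/(1-\gamma)$. Finally, we have not evaluated Algorithm 1 experimentally. It may visit unreachable beliefs, so its interleaving with ordinary HSVI deserves study.

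## Appendix A. Proofs

**Proof of Lemma 5.1.** Drop one coordinate to identify $\Delta(S)$ with $\{b\in\mathbb R^d_{\ge0}:\sum_sb_s\le1\}$. Then $\alpha_i(b)=c_i+p_i\cdot b$ with $p_i\in[-1,1]^d$. For $x\in\mathbb R^d$, define
$$\Phi_i(x)=\max_{b\in\Delta(S)}\big[x\cdot b-\tfrac d2|b|^2-f_i(b)\big].$$
Then $\Phi_0\ge\dots\ge\Phi_k\ge\Phi_0-\rho$.

Let $x=p_i+d\,b_i+z$ with $z\in[-\sqrt\eta,\sqrt\eta]^d$. Using $f_i\ge\alpha_i$ and maximizing over all of $\mathbb R^d$ gives
$$\Phi_i(x)\le\frac{|d\,b_i+z|^2}{2d}-c_i=\tfrac d2|b_i|^2+z\cdot b_i-c_i+\frac{|z|^2}{2d}.$$
Evaluating at $b_i$ gives
$$\Phi_{i-1}(x)\ge\tfrac d2|b_i|^2+z\cdot b_i-c_i+\eta.$$
So $\Phi_{i-1}-\Phi_i\ge\eta/2$ on a cube of volume $(2\sqrt\eta)^d$.

All these cubes lie in the simplex $\{x:x_s\ge-2\text{ for all }s,\ \sum_s(x_s+2)\le5d\}$. Its volume is $(5d)^d/d!\le(5\mathrm e)^d$. Integrating $\sum_i(\Phi_{i-1}-\Phi_i)\le\rho$ over it yields
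$$k\cdot\frac\eta2\,(2\sqrt\eta)^d\le\rho\,(5\mathrm e)^d.$$
The claim follows because $25\mathrm e^2/4<47$. ∎

**Proof of Lemma 5.2.** Start $\Gamma'$ and $\Upsilon'$ from the initial sets of Section 4.

For $\Gamma'$, let $e=\max_{\alpha\in\Gamma}\max_b[\alpha(b)-\underline V_{\Gamma'}(b)]$. While $e>\eta$, add a maximizing $\alpha$. At all times $\underline V_{\Gamma'}\ge\underline V_\Gamma-e$.

For $\Upsilon'$, let $e=\max_{(b,y)\in\Upsilon}[\overline V_{\Upsilon'}(b)-y]$. While $e>\eta$, add a maximizing point. If $\alpha\in\mathcal A_{\Upsilon'}$, then $\alpha-e\in\mathcal A_\Upsilon$. So $\overline V_{\Upsilon'}\le\overline V_\Upsilon+e$ by (2).

In both procedures $e\le1$, and $e$ never increases. During the steps with $2^j\eta<e\le2^{j+1}\eta$, the approximation moves monotonically by at most $2^{j+1}\eta$ in total. Each such step moves it by more than $2^j\eta$ at some belief. Both kinds of functions are maxima of vectors of oscillation at most $1$, so Lemma 5.1 applies. It bounds the number of these steps by $4(47/\eta)^{d/2}2^{-jd/2}$.

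The sum over $j$ is below $14(47/\eta)^{d/2}$. The initial sets have at most $n\le47^{d/2}$ elements. ∎

**Proof of Proposition 6.1.** Consider the last update in the descending phase of a trial, made at a belief $b$ of depth $t$. We claim that it reduces the gap by more than $D/2$ at some belief.

Suppose not. Then before the update all successors had gap at most $\rho_{t+1}+D/2$. By (3), the gap at $b$ after the update is at most $\gamma(\rho_{t+1}+D/2)\le\rho_t-D/2$. It exceeded $\rho_t$ before the update, which is a contradiction.

Hence each trial moves one of the two bounds by at least $D/4$ at some belief. Both bounds take values in $[0,1]$, also under the initialization of [10], and both are maxima of vectors of oscillation at most $1$. Apply Lemma 5.1 to each, with $\rho=1$ and $\eta=D/4$. ∎

**Proof of Proposition 7.1.** Let $W_\alpha(s)$ be the payoff that the controller guarantees from node $\alpha$ and state $s$. Put $\xi=\max_{\alpha\in\Gamma',s}[\alpha(s)-W_\alpha(s)]$.

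Suppose that the next node is drawn from $m_\beta$ and the next state is $s'$. The expected continuation payoff is then at least
$$\sum_{\alpha'}m_\beta(\alpha')W_{\alpha'}(s')\ge\beta(s')-\eta-\xi.$$
Conditioning on the first stage gives
$$W_\alpha(s)\ge\mathsf{valcomp}(\pi_1^\alpha,\bar\alpha)(s)-\gamma(\eta+\xi)\ge\alpha(s)-\gamma(\eta+\xi).$$
Therefore $\xi\le\gamma(\eta+\xi)$, that is, $\eta+\xi\le\eta/(1-\gamma)$. Applying the first inequality to the initial draw proves the claim. ∎

**Proof of Proposition 7.2.** For $x\in\mathbb R^S_{\ge0}$, define
$$W_j(x)=\sup_{\sigma_1}\sum_sx(s)\,\mathbb E_{\sigma_1}[\text{payoff}\mid\text{initial state }s,\text{ initial node }j],$$
where $\sigma_1$ ranges over the strategies of player 1. Payoffs lie in $[0,1]$. So $W_j$ is nondecreasing, positively homogeneous and subadditive, and $W_j(x)\le\|x\|_1$. Put $\xi=\max_j[W_j(b_j)-y_j]$ over the nodes.

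Suppose that the state has distribution $b$ and the node is chosen by the splitting rule for $b$. The pair $(s,k)$ has probability
$$x_k(s)=b(s)p(k\mid s)\le\lambda_kb_k(s)+p(k\mid s)\,(b(s)-b'(s))_+.$$
Since $\sum_s(b(s)-b'(s))_+=\frac12\|b-b'\|_1$, player 1 obtains at most
$$\sum_kW_k(x_k)\le\sum_k\lambda_k(y_k+\xi)+\tfrac12\|b-b'\|_1=\overline V_{\Upsilon'}(b)+\xi\le\overline V(b)+\eta+\xi.\tag{8}$$

Now start in node $j$ with state distribution $b_j$. Given $(a_1,o)$, the next state has distribution $\tau(b_j,a_1,\pi_2^j,o)$, and the controller applies the splitting rule for that belief. By (8) and (4),
$$W_j(b_j)\le\max_{a_1}u^{\overline V,b_j}(a_1,\pi_2^j)+\gamma(\eta+\xi)\le y_j+\gamma(\eta+\xi).$$
Again $\eta+\xi\le\eta/(1-\gamma)$. Inequality (8) with $b=b^{\rm init}$ completes the proof. ∎

**Proof of Lemma 8.2.** Let $b$ minimize $f_{\alpha,x}$ on $\Delta(S)$. We have $Q-\alpha\ge\gamma Pw_\Gamma\ge0$ and $f_{\alpha,x}(b)\le4\mu\nu^2$. Hence $|b-x|\le2\nu$, so $|b-b^\circ|\le3\nu$. Also $(Q-\alpha)(b)\le\mu$.

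*Part 1.* Put $\psi=w_\Gamma+\mu|\cdot-x|^2=\min_{\alpha'\in\Gamma}f_{\alpha',x}$. Using $(1-\gamma)/\gamma=16Bh^2$, we get
$$P\psi(b)\le\frac{(Q-\alpha)(b)}\gamma+\mu|b-x|^2+\mu h^2G(b)\le\varphi_\alpha(x)+17B\mu h^2.$$
Since $\psi\ge\varphi_\Gamma(x)$ on $\Delta(S)$, part 1 follows.

*Part 2.* Recall that $\varphi_\alpha(x)\le\varphi_\Gamma(x)$ and that each signal has probability at least $1/(2|Z|)$. So the uniform average over $Z$ of the nonnegative numbers $\psi(b^z)-\varphi_\Gamma(x)$ is at most $34B\mu h^2$. Call $z$ *good* if its number is at most $K\mu h^2$. By Markov's inequality, at most $\beta|Z|$ signals are not good. Thus every ball of radius $\frac14$ inside the unit ball contains at least $\beta|Z|$ good signals.

For each good $z$, choose $\alpha_z\in\Gamma$ with
$$f_{\alpha_z,x}(b^z)\le\varphi_\Gamma(x)+K\mu h^2,\tag{9}$$
and let $\mathcal J=\{\alpha_z:z\text{ good},\ |z|\le\frac14\}$. The inequalities in part 2 are immediate.

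On $b^\circ+E$, the function $f_{\alpha_z,x}$ equals $(1+\mu)|\cdot-m_z|^2$ plus a constant, for some point $m_z$. Move from $b^z$ towards $m_z$ by the distance $\delta=\min\{|b^z-m_z|,1/(2n)\}$. This stays in $\Delta(S)$ and lowers the function by at least $\delta^2$. So (9) gives $\delta^2\le K\mu h^2$, which is below $1/(2n)^2$ for small $\varepsilon$. Therefore
$$|b^z-m_z|\le h\sqrt{K\mu}.\tag{10}$$

If $\alpha_z=\alpha_{z'}$, then $m_z=m_{z'}$, and (10) gives $0.99\frac hn|z-z'|\le2h\sqrt{K\mu}$. The lattice has spacing $\sqrt\mu$, so each vector is chosen for $O_n(1)$ signals. Hence $|\mathcal J|=\Omega_n(\mu^{-d/2})$.

*Part 3.* Assume $x\ne x'$, and keep the notation above for $(\Gamma,x)$. Let $\alpha_z$, with $|z|\le\frac14$, be a common element of the two sets. By (9) for $(\Gamma',x')$, there is a belief $b'$ within $1/(2n)$ of $b^\circ$ such that
$$f_{\alpha_z,x'}(b')\le\varphi_{\Gamma'}(x')+K\mu h^2.$$

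Put $t=\mu(x'-x)/(1+\mu)$ and $\omega=t/|t|$. Then $|t|\le2\nu<1/(2n)$. Choose a good signal $\hat z$ for $(\Gamma,x)$ in the ball of radius $\frac14$ about $\frac34\omega$. It satisfies $(\hat z-z)\cdot\omega\ge\frac14$.

Expanding the squares shows that, for every vector $\alpha'$ and every $y\in b^\circ+E$,
$$f_{\alpha',x'}(y+t)-f_{\alpha',x}(y)=c_0-\alpha'\cdot t,$$
where $c_0$ depends on neither $\alpha'$ nor $y$. Apply this to $\alpha_z\in\Gamma$ with $y=b'-t$, and to $\alpha_{\hat z}\in\Gamma\subseteq\Gamma'$ with $y=b^{\hat z}$. All points involved lie in $\Delta(S)$, so
$$c_0-\alpha_z\cdot t\le\varphi_{\Gamma'}(x')-\varphi_\Gamma(x)+K\mu h^2,$$
$$c_0-\alpha_{\hat z}\cdot t\ge\varphi_{\Gamma'}(x')-\varphi_\Gamma(x)-K\mu h^2.$$
Subtracting gives $(\alpha_{\hat z}-\alpha_z)\cdot t\le2K\mu h^2$.

On the other hand, the Lipschitz property of $F_b$ and (10) give, for small $\varepsilon$,
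$$(m_{\hat z}-m_z)\cdot\omega\ge\frac hn\Big(\frac14-\frac2{100}\Big)-2h\sqrt{K\mu}\ge\frac h{5n}.$$
Comparing the linear terms of $f_{\alpha_{\hat z},x}$ and $f_{\alpha_z,x}$, we obtain
$$(\alpha_{\hat z}-\alpha_z)\cdot t=2(1+\mu)(m_{\hat z}-m_z)\cdot t\ge\frac{2\mu h}{5n}\,|x'-x|.$$
The two estimates together give $|x'-x|\le5nKh$. ∎
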